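# Transverse Circles in Flag Manifolds of Split Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Evans and Riestenberg classified the flag manifolds of split real Lie groups in which every transverse circle is locally maximally transverse. We give a short proof of this classification, with the correction in type $E_7$ noticed by Kassel and Nolte. The restrictions that were quoted from other papers are proved here as well. Each comes from a sign: either a fundamental representation is symplectic, or an element of $\mathrm{Spin}(n)$ squares to $-1$. In the remaining cases a transverse 2-sphere is inherited from a subgroup. The proof also shows that the word "locally" can be deleted.

## 1 Introduction

Let $\mathcal F_\Theta$ be a self-opposite flag manifold of a semisimple real Lie group $G$, where $\Theta$ is a non-empty subset of the simple restricted roots $\Delta$. Two flags are *transverse*, written $x\pitchfork y$, if the $G$-orbit of $(x,y)$ is open. A subset of $\mathcal F_\Theta$ is *transverse* if its points are pairwise transverse, and *maximally transverse* if no flag can be added to it. It is *locally maximally transverse* if no flag from some neighborhood of it can be added.

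Limit sets of Anosov subgroups are transverse, so bounds on transverse sets restrict the groups that can be Anosov [Dey25, DGR24]. This leads to the following question.

**Question 1.1.** For which pairs $(G,\Theta)$ are all transverse circles in $\mathcal F_\Theta$ locally maximally transverse?

Positive answers were found by Tsouvalas [Tso20] and Dey [Dey25] in type $A$, by Dey–Greenberg–Riestenberg [DGR24] and Pozzetti–Tsouvalas [PT24] in type $C$, and by Kineider–Troubat [KT24] in types $B$ and $D$. Evans and Riestenberg [ER25] combined these results with a restriction in type $E_7$ and with constructions of transverse spheres to obtain a classification for split groups. We prove both halves of that classification from standard Lie theory.

### 1.1 Main Result

Property (I), from [DGR24], is defined in Section 3. Simple roots are numbered as in [Bou].

**Theorem 1.2.** *Let $G$ be split and simple, and let $\mathcal F_\Theta$ be self-opposite. The following are equivalent.*

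- (a) *The pair $(G,\Theta)$ appears in Table 1.*
- (b) *$\mathcal F_\Theta$ has Property (I).*
- (c) *All transverse circles in $\mathcal F_\Theta$ are maximally transverse.*
- (d) *All transverse circles in $\mathcal F_\Theta$ are locally maximally transverse.*
- (e) *There is no transverse 2-sphere in $\mathcal F_\Theta$.*

*The same holds for split semisimple $G$, with (a) read as "the pair given by some simple factor appears in Table 1".*

| Type | Condition on $n$ | Condition on $\Theta$ |
|---|---|---|
| $A_{n-1}$ | $n\equiv 3,4,5 \pmod 8$ | $\Theta=\Delta$ |
| $A_{n-1}$ | $n\equiv 2 \pmod 4$ | $n/2\in\Theta$ |
| $B_n$ | $n\equiv 1,2\pmod 4$ | $n\in\Theta$ |
| $C_n$ | any $n$ | $\Theta$ contains an odd index |
| $D_n$, $n\ge4$ | $n\equiv 2\pmod 4$ | $\Theta$ meets $\{n-1,n\}$ |
| $E_7$ | | $\Theta$ meets $\{2,5,7\}$ |

*Table 1. The positive answers to Question 1.1 for split simple groups.*

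Apart from the $E_7$ row, the equivalence of (a), (b), (d) and (e) is the theorem of [ER25]. **The $E_7$ row printed there lists only the root $7$, and is incorrect.** Kassel and Nolte [KN26, §1.5] pointed out that the roots $2$ and $5$ behave like $7$. We prove the corrected row in both directions.

Condition (c) was known in some cases [Tso20, PT24, ER25]. For full flags in $\mathbb R^n$, Dey asked whether it holds [Dey25, after Corollary B].

### 1.2 The Approach and Earlier Work

All rows of Table 1 but the first come from symplectic representations. This method is due to Tsouvalas [Tso20], was developed in [PT24, ER25], and was made systematic in [KN26]. Its use for Property (I) follows the sign arguments of [Dey25, DGR24].

The first row is not reached by that method, as noted in [KN26]. Dey's proof uses the Shapiro–Shapiro–Vainshtein classification of the components of an intersection of opposite Schubert cells, with a computer check for $n=5$. We replace this by one computation in $\mathrm{Spin}(n)$ (Lemma 3.3). Lifting Bruhat cells to the spin group is an idea found in the work of Goulart–Saldanha [GS19] and Alves–Saldanha [AS20].

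The spheres we start from are those of [ER25], together with the boundary of hyperbolic 3-space, used in [DGR24, ER25]. In [ER25] they are carried to other flag manifolds by two direct sum constructions and by chains of embeddings. Here the restrictions do that work: they bound the type of an inherited sphere from above, while the real rank of the subgroup bounds it from below (Proposition 4.3).

To our knowledge, the new ingredients are Lemma 3.1, the proof of Lemma 3.3, and Proposition 4.3.

### 1.3 Structure of the Paper

Section 2 fixes notation. Section 3 proves the restrictions. Section 4 constructs the 2-spheres and completes the proof of Theorem 1.2. Section 5, which is not needed for that theorem, recovers the higher-dimensional spheres stated in [ER25, §1.1].

## 2 Preliminaries

### 2.1 Flag Manifolds and Transversality

The facts in this subsection are standard; see [Kna02, Ch. VII] for the structure theory. Flag manifolds depend only on the Lie algebra $\mathfrak g$, so we may take $G$ to be any convenient connected linear group.

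Let $\mathfrak a$ be a Cartan subspace, $w_0$ the longest element of the Weyl group, and $\dot w_0\in G$ a representative of it. Let $\iota=-w_0$ be the opposition involution. The manifold $\mathcal F_\Theta=G/P_\Theta$ is self-opposite when $\iota\Theta=\Theta$, and $\mathcal F_\Delta$ is the full flag manifold.

For a flag $x$, let $\mathfrak p_x$ be the Lie algebra of its stabilizer. Let $U_x$ be the unipotent radical of the stabilizer. Its Lie algebra $\mathfrak u_x$ is the Killing orthogonal of $\mathfrak p_x$. In self-opposite flag manifolds the following hold.

- **(T1)** $x\pitchfork y$ if and only if $\mathfrak p_x+\mathfrak p_y=\mathfrak g$, that is, $\mathfrak u_x\cap\mathfrak u_y=0$.
- **(T2)** $G$ is transitive on transverse pairs, and $gP_\Theta\pitchfork P_\Theta$ if and only if $g\in P_\Theta\dot w_0P_\Theta$.
- **(T3)** If $z\pitchfork x$, then $u\mapsto uz$ is a homeomorphism from $U_x$ onto the set of flags transverse to $x$.
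- **(T4)** The projections $\mathcal F_\Theta\to\mathcal F_{\Theta'}$, for $\Theta'\subset\Theta$, preserve transversality.

An element $A\in\mathfrak g$ is *hyperbolic* if $\operatorname{ad}A$ is diagonalizable over $\mathbb R$. It is then conjugate to a unique dominant element $A^+\in\mathfrak a$. Its *type* is
$$\Theta(A)=\{\alpha\in\Delta:\alpha(A^+)>0\},$$
and it is *regular* if $\Theta(A)=\Delta$.

A hyperbolic element determines a flag $x_A\in\mathcal F_{\Theta(A)}$, for which $\mathfrak u_{x_A}$ is the sum of the positive eigenspaces of $\operatorname{ad}A$. The stabilizer of $x_A$ is
$$P_A^G=\{g\in G:\ e^{-tA}ge^{tA}\text{ converges as }t\to+\infty\}.$$
If $A$ is conjugate to $-A$, then $\iota A^+=A^+$, and $x_A\pitchfork x_{-A}$ by (T1).

The next lemma is well known; compare [ER25, §2.1].

**Lemma 2.1 (Passing to Subgroups).** *Let $H<G$ be connected and semisimple. Let $A\in\mathfrak h$ be hyperbolic and $H$-conjugate to $-A$. Then the inclusion induces a continuous $H$-equivariant map $j\colon H/P^H_A\to G/P^G_A$, and $x\pitchfork y$ if and only if $j(x)\pitchfork j(y)$.*

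*Proof.* The element $A$ is also hyperbolic in $\mathfrak g$, and $P_A^H\subset P_A^G$, so $j$ is defined. Every transverse pair in $H/P_A^H$ is an $H$-translate of $(x_A,x_{-A})$. Since $-A$ is $H$-conjugate to $A$, the map $j$ sends this pair to the transverse pair of the same name. The converse follows from (T1), because $\mathfrak u_x\subset\mathfrak u_{j(x)}$. ∎

### 2.2 Symplectic Roots

Let $\mathfrak g$ be split. Call $\alpha_i\in\Delta$ *symplectic* if the corresponding fundamental representation, which is defined over $\mathbb R$, has an invariant symplectic form.

Write the sum of the positive coroots as $\sum m_i\alpha_i^\vee$. By [Bou, Ch. VIII, §7, no. 5, Prop. 12], the root $\alpha_i$ is symplectic if and only if $\iota\alpha_i=\alpha_i$ and $m_i$ is odd. The plates of [Bou, Ch. VI] give the following values.

- $A_{n-1}$: $m_i=i(n-i)$, and $\iota(i)=n-i$.
- $B_n$: $m_i=i(2n-i+1)$ for $i<n$, and $m_n=n(n+1)/2$.
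- $C_n$: $m_i=i(2n-i)$.
- $D_n$: $m_i=i(2n-i-1)$ for $i\le n-2$, and $m_{n-1}=m_n=n(n-1)/2$. The involution $\iota$ exchanges the last two roots when $n$ is odd, and is trivial otherwise.
- $E_7$: $(m_i)=(34,49,66,96,75,52,27)$.
- $G_2,F_4,E_6,E_8$: every $m_i$ is even.

Outside types $A$, $D$ and $E_6$ the involution $\iota$ is trivial. In type $E_6$ it has four orbits on $\Delta$.

Thus the rows of Table 1 after the first list exactly the pairs for which $\Theta$ contains a symplectic root. We write $\Delta_0$ for the set of simple roots that are not symplectic.

## 3 Maximal Transversality via Property (I)

In this section we prove the implications (a) ⇒ (b) ⇒ (c) of Theorem 1.2. Fix transverse flags $x,z\in\mathcal F_\Theta$ and put
$$\Omega=\{u\in U_x:\ uz\pitchfork z\}.$$
This set is stable under $u\mapsto u^{-1}$. One says that $\mathcal F_\Theta$ has *Property (I)* if inversion maps no connected component of $\Omega$ to itself. By (T2), the choice of $(x,z)$ does not matter.

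**Lemma 3.1 (Half Turn).** *If $\mathcal F_\Theta$ has Property (I), then all transverse circles in $\mathcal F_\Theta$ are maximally transverse.*

*Proof.* Let $c\colon\mathbb R/2\pi\mathbb Z\to\mathcal F_\Theta$ parametrize a transverse circle, and suppose that $x$ is transverse to all of its points. Choose $z\pitchfork x$. By (T3), $c(t)=u(t)z$ for a loop $u$ in $U_x$. Since $c(t)\pitchfork c(t+\pi)$, the path
$$\gamma(t)=u(t)^{-1}u(t+\pi)$$
lies in $\Omega$. But $\gamma(\pi)=\gamma(0)^{-1}$, which contradicts Property (I). ∎

**Lemma 3.2 (The Symplectic Sign).** *If $G$ is split and $\Theta$ contains a symplectic root, then $\mathcal F_\Theta$ has Property (I).*

*Proof.* Let $(V,\omega)$ be the corresponding fundamental representation, and choose $G$ so that it acts on $V$. Take $z=P_\Theta$. The line through a highest weight vector $v$ is preserved by $P_\Theta$. The form $\omega$ pairs this line non-trivially with the lowest weight line, so $\omega(v,\dot w_0v)\ne0$.

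By (T2), the function $\varphi(u)=\omega(v,uv)$ therefore has no zero on $\Omega$. Its sign is constant on each component, and $\varphi(u^{-1})=\omega(uv,v)=-\varphi(u)$. ∎

**Lemma 3.3 (The Spin Sign).** *If $n\ge3$ and $n\not\equiv0,\pm1\pmod 8$, then the full flag manifold of $G=\mathrm{SL}(n,\mathbb R)$ has Property (I).*

*Proof.* Let $z$ be the standard flag and $\mathcal O=\{g\in G: gz\pitchfork z\}$. Let $B^+<G$ be the group of upper triangular matrices with positive diagonal, and $N$ its unipotent radical. Let $\mathcal W$ be the finite set of antidiagonal matrices in $\mathrm{SO}(n)$. By the Bruhat decomposition, multiplication is a homeomorphism
$$N\times\mathcal W\times B^+\to\mathcal O.$$

Let $\widetilde G\to G$ be the connected double cover, in which the preimage of $\mathrm{SO}(n)$ is $\mathrm{Spin}(n)$. Denote by $\widetilde{\mathcal O}$ and $\widetilde{\mathcal W}$ the preimages of $\mathcal O$ and $\mathcal W$. Both are stable under inversion. The groups $N$, $B^+$ and $U_x$ are contractible, so they lift isomorphically to subgroups of $\widetilde G$. Multiplication $N\times\widetilde{\mathcal W}\times B^+\to\widetilde{\mathcal O}$ is then again a homeomorphism. Hence each component of $\widetilde{\mathcal O}$ contains exactly one point of $\widetilde{\mathcal W}$.

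Suppose that inversion preserves a component of $\Omega$. The lift $U_x\to\widetilde G$ carries it to a connected subset of $\widetilde{\mathcal O}$ that is stable under inversion. So inversion preserves a component of $\widetilde{\mathcal O}$, and fixes the unique point $\tilde w\in\widetilde{\mathcal W}$ in it. That is, $\tilde w^2=1$.

The image $w\in\mathrm{SO}(n)$ of $\tilde w$ is an involution. Let $e_1,\dots,e_m$ be an orthonormal basis of its $(-1)$-eigenspace, where $m$ is even. In the Clifford algebra, $\tilde w=\pm e_1\cdots e_m$, so $\tilde w^2=(-1)^{m/2}$. Thus $4$ divides $m$. Since $w$ is antidiagonal,
$$n-2m=\operatorname{tr}w\in\{-1,0,1\}.$$
Hence $n\equiv0,\pm1\pmod 8$. ∎

## 4 Transverse Spheres via Quaternions

In this section we find a transverse 2-sphere for every pair missing from Table 1.

### 4.1 Constructing the Spheres

Equip $\mathbb R^{p,q}=\mathbb R^p\oplus\mathbb R^q$ with the quadratic form $|a|^2-|b|^2$. A full flag of $\mathrm{SO}_0(p,q)$ is a chain of isotropic subspaces $F^i$ of dimensions $i\le\min(p,q)$, with the last one omitted if $p=q$. Two full flags are transverse when the form pairs their $i$-dimensional members non-degenerately for each $i$.

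The following construction is that of [ER25, §3].

**Lemma 4.1.** *Let $p\ge1$ and $q\geq4$. Let $f\colon\mathbb R^r\to\operatorname{End}(\mathbb R^q)$ be linear, with $f(\mathbb S^{r-1})\subset\mathrm{SO}(q)$. For every full flag $F$ of $\mathrm{SO}_0(p,q)$, the map $x\mapsto(1\oplus f(x))F$ parametrizes a transverse $(r-1)$-sphere.*

*Proof.* Polarizing $|f(x)b|^2=|x|^2|b|^2$ gives $\langle f(x)b,f(y)b\rangle=\langle x,y\rangle|b|^2$. A non-zero vector $(a,b)\in F^i$ has $|a|=|b|\ne0$. For unit vectors $x\neq y$, the pairing of $(a,f(x)b)$ with $(a,f(y)b)$ is therefore $(1-\langle x,y\rangle)|a|^2>0$. So the pairing between the two translates of $F^i$ has no kernel. ∎

Call a Lie algebra *basic* if it is isomorphic to one of
$$\mathfrak{so}(p,4k)\ \ (p,k\ge1),\qquad \mathfrak{so}(1,3)\cong\mathfrak{sl}(2,\mathbb C),\qquad \text{split }\mathfrak g_2 .$$

**Corollary 4.2.** *Let $\mathfrak h$ be a non-zero direct sum of basic algebras. Then its full flag manifold contains a transverse 2-sphere, and every hyperbolic element of $\mathfrak h$ is conjugate to its negative.*

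*Proof.* The restricted root systems of the summands have type $B_m$ (with $B_1=A_1$), $D_{4k}$ or $G_2$. Their Weyl groups contain $-1$, which gives the second claim.

Transversality in a product is checked factor by factor. So it suffices to find a 2-sphere for each summand and map $\mathbb S^2$ diagonally.

For $\mathfrak{so}(p,4k)$, apply Lemma 4.1 with $f(x)$ the left multiplication by the quaternion $x$ on $\mathbb H^k$. This gives a transverse 3-sphere.

For $\mathfrak{so}(1,3)$, the flag manifold is a 2-sphere, and any two distinct points of it are transverse.

Split $G_2$ is the automorphism group of the split octonions $\mathbb H\oplus\mathbb H$ [SV00], whose product is
$$(a,b)(c,d)=(ac+\bar db,\ da+b\bar c).$$
It embeds in $\mathrm{SO}_0(3,4)$ by acting on $\operatorname{Im}\mathbb H\oplus\mathbb H$. The formula shows that it contains the maps $(a,b)\mapsto(a,xb)$ for unit quaternions $x$. Apply Lemma 2.1 to a regular hyperbolic element of $\mathfrak g_2$, and let $F$ be a full flag of $G_2$. By Lemma 4.1 and (T4), $xj(F)\pitchfork yj(F)$ for $x\ne y$. Hence $xF\pitchfork yF$, and we again have a transverse 3-sphere. ∎

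### 4.2 Transverse Spheres in Flag Manifolds of Split Groups

For $\Theta\subset\Delta$ stable under $\iota$, let $s(\Theta)$ be the number of $\iota$-orbits in $\Theta$.

**Proposition 4.3 (Rank Count).** *Let $\mathfrak g$ be split, and let $\mathfrak h\subset\mathfrak g$ be a direct sum of basic algebras, of real rank $s(\Delta_0)>0$. Then there is a continuous $H$-equivariant map from the full flag manifold of $\mathfrak h$ to $\mathcal F_{\Delta_0}$ that preserves transversality. In particular, $\mathcal F_{\Delta_0}$ contains a transverse 2-sphere.*

*Proof.* Choose Cartan subspaces $\mathfrak b\subset\mathfrak a$ of $\mathfrak h$ and $\mathfrak g$. Pick $A\in\mathfrak b$ such that every root of $\mathfrak g$ vanishing at $A$ vanishes on all of $\mathfrak b$. Then $A$ is regular in $\mathfrak h$. Choose the positive roots of $\mathfrak g$ so that $A$ is dominant, and let $\Theta=\Theta(A)$. By Corollary 4.2, Lemma 2.1 applies and gives a map of the required kind to $\mathcal F_\Theta$. We show that $\Theta=\Delta_0$.

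The manifold $\mathcal F_\Theta$ inherits a transverse 2-sphere, whose equator is not maximally transverse. By Lemmas 3.1 and 3.2, $\Theta\subset\Delta_0$.

Every element of $\mathfrak b$ close to $A$ is dominant of type $\Theta$. It is also conjugate to its negative, and hence fixed by $\iota$. Therefore
$$\mathfrak b\subset\{X\in\mathfrak a:\ \iota X=X,\ \ \alpha(X)=0\text{ for all }\alpha\in\Delta\setminus\Theta\}.$$
The right side has dimension $s(\Theta)$. So $s(\Theta)\ge\dim\mathfrak b=s(\Delta_0)$, and $\Theta=\Delta_0$. ∎

**Theorem 4.4.** *Let $G$ be split and simple. If a self-opposite $\mathcal F_\Theta$ does not appear in Table 1, then it contains a transverse 2-sphere.*

*Proof.* By Section 2.2, $\emptyset\ne\Theta\subset\Delta_0$. Below, a summand $\mathfrak{so}(p,4k)$ is omitted when $k=0$.

**Case 1: $\mathfrak g$ is not $\mathfrak{sl}(n,\mathbb R)$ with $n\equiv3,4,5\pmod 8$.** Table 2 gives a subalgebra $\mathfrak h$ to which Proposition 4.3 applies. We then project from $\mathcal F_{\Delta_0}$ to $\mathcal F_\Theta$ by (T4).

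| Type of $\mathfrak g$ | $\mathfrak h$ | $\operatorname{rank}_{\mathbb R}\mathfrak h=s(\Delta_0)$ |
|---|---|---|
| $A_{n-1}$, $n=8k+\epsilon$, $-2\le\epsilon\le2$ | $\mathfrak{so}(4k+\epsilon,4k)$ | $\min(4k+\epsilon,4k)$ |
| $B_n$, $n\equiv0,3\pmod4$ | $\mathfrak g$ | $n$ |
| $B_{4k+1},\ D_{4k},\ D_{4k+1},\ D_{4k+2}$ | $\mathfrak{so}(4k,4k)$ | $4k$ |
| $B_{4k+2}$ | $\mathfrak{so}(4k,4k)\oplus\mathfrak{so}(1,3)$ | $4k+1$ |
| $C_n$ | $\mathfrak{sl}(2,\mathbb C)^{\lfloor n/2\rfloor}$ | $\lfloor n/2\rfloor$ |
| $D_{4k+3}$, $k\ge1$ | $\mathfrak{so}(4k-1,4k)\oplus\mathfrak{so}(4,3)$ | $4k+2$ |
| $G_2$ | $\mathfrak g$ | $2$ |
| $F_4,\ E_6,\ E_7$ | $\mathfrak{so}(4,4)$ | $4$ |
| $E_8$ | $\mathfrak{so}(8,8)$ | $8$ |

*Table 2. Sums of basic algebras with the required rank.*

In the classical types the embeddings are block diagonal. In type $C$, each $\mathfrak{sl}(2,\mathbb C)$ acts on $\mathbb C^2=\mathbb R^4$ and preserves the real part of the complex symplectic form. The last two rows come from closed root subsystems: $D_4$ is the set of long roots of $F_4$ and is a subdiagram of $E_6$ and $E_7$, while $D_8\subset E_8$ consists of the roots $\pm e_i\pm e_j$.

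**Case 2: $\mathfrak g=\mathfrak{sl}(n,\mathbb R)$ with $n=8k+4+\epsilon$ and $|\epsilon|\le1$.** Here $\Theta\neq\Delta$, so $n\ge4$. Put $\ell=\lfloor n/2\rfloor$. By (T4) we may assume $\Theta=\Delta\setminus\{i,n-i\}$ with $i\le\ell$. Choose numbers
$$a_1\ge\dots\ge a_\ell\ge a_{\ell+1}=0$$
for which $a_i=a_{i+1}$ is the only equality. A hyperbolic element with eigenvalues $\pm a_1,\dots,\pm a_\ell$, and one further eigenvalue $0$ if $n$ is odd, has type $\Theta$.

Set aside four of these eigenvalues.

- If $i<\ell$, take $(a_i,a_i,-a_i,-a_i)$. These are the eigenvalues of a hyperbolic element of $\mathfrak{sl}(2,\mathbb C)$ acting on $\mathbb C^2=\mathbb R^4$.
- If $i=\ell$, take $(a_1,0,0,-a_1)$. These are the eigenvalues of a hyperbolic element of $\mathfrak{so}(1,3)$.

The other $n-4$ eigenvalues are distinct and symmetric about $0$. They are those of a regular hyperbolic element of $\mathfrak{so}(4k+\epsilon,4k)$. Thus a block diagonal sum of basic algebras has a regular hyperbolic element whose type in $\mathfrak g$ is $\Theta$. Corollary 4.2 and Lemma 2.1 give the sphere. ∎

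### 4.3 Proof of the Classification

*Proof of Theorem 1.2.* Let $G$ be simple. Section 2.2 and Lemmas 3.2 and 3.3 give (a) ⇒ (b). Lemma 3.1 gives (b) ⇒ (c), and (c) ⇒ (d) is clear. Every neighborhood of the equator of a 2-sphere contains further points of the sphere, so (d) ⇒ (e). Theorem 4.4 gives (e) ⇒ (a).

For semisimple $G$, only the first and last implications need comment. The manifold $\mathcal F_\Theta$ is the product of flag manifolds of those simple factors whose roots meet $\Theta$, and $\Omega$ is the corresponding product. If one factor appears in Table 1, inversion moves every component of its $\Omega$, and hence every component of the product. Otherwise each factor contains a transverse 2-sphere, and we map $\mathbb S^2$ diagonally. ∎

## 5 Transverse Spheres of Higher Dimension

The type-by-type theorems of [ER25, §1.1] also provide larger spheres. In this section we recover them from Proposition 4.3. For maximality we use the same topological inputs as [ER25].

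Let $\rho$ be the Radon–Hurwitz function: $\rho(q)=8a+2^b$ if $q$ is an odd multiple of $2^{4a+b}$, with $0\le b\le3$. We quote two classical theorems.

- *Hurwitz–Radon* [LM89, Ch. I, §7]. A map $f$ as in Lemma 4.1 exists with $r=\rho(q)$.
- *Atiyah–Bott–Shapiro* [ABS64, Theorem 11.5]. If $q=2^e$ and $r=\rho(q)$, such an $f$ generates the stable homotopy group $\pi_{r-1}(\mathrm O)$. This group is $\mathbb Z$ if $e\equiv2,3\pmod4$, and $\mathbb Z/2$ otherwise.

**Theorem 5.1.** *Let $\mathfrak g$ be split and simple, $q=2^e\ge4$ and $m\ge1$.*

- (a) *If Table 2 assigns to $\mathfrak g$ an algebra $\mathfrak h\cong\mathfrak{so}(p,4k)$ with $k\ge1$, then $\mathcal F_{\Delta_0}$ contains a transverse $(\rho(4k)-1)$-sphere.*
- (b) *$\mathcal F_\Delta$ contains a maximally transverse $(\rho(q)-1)$-sphere in types $B_{mq-1}$, $B_{mq}$, $D_{mq}$ and $D_{mq+1}$, and in type $D_{mq-1}$ if $m\ge2$. The same holds in type $A_{n-1}$ with $|n-2mq|\le1$, provided $m$ is odd or $e\equiv2,3\pmod4$.*
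- (c) *$\mathcal F_\Delta$ contains a maximally transverse 3-sphere in types $G_2$, $F_4$ and $E_6$, and a maximally transverse 7-sphere in type $E_8$.*

*Proof.* Part (a) follows from Lemma 4.1 and Proposition 4.3.

In (b) and (c) we have $\Delta_0=\Delta$. Our spheres have the form $x\mapsto\phi(x)F$, where $\phi$ takes values in a maximal compact subgroup $K<G$. The orbit map $K\to\mathcal F_\Delta$ is a covering, so the sphere is homotopically non-trivial whenever $\phi$ is. In that case it is maximally transverse, since by (T3) the flags transverse to a given flag form a contractible set. (This observation is credited to Dey in [ER25].) It remains to make $\phi$ homotopically non-trivial.

(b) Let $f$ be the generator above. In type $A$, use $\mathfrak h=\mathfrak{so}(n-mq,mq)$ and the sum of $m$ copies of $f$. The stable class of $\phi$ is $m[f]\neq0$.

In types $B$ and $D$, let $\mathfrak h$ be the sum of the orthogonal algebras of the following blocks:

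- $(\mathbb R^{q,q})^m$ for $B_{mq}$, $D_{mq}$ and $D_{mq+1}$;
- $\mathbb R^{q-1,q}\oplus(\mathbb R^{q,q})^{m-1}$ for $B_{mq-1}$;
- $\mathbb R^{q-1,q}\oplus\mathbb R^{q,q-1}\oplus(\mathbb R^{q,q})^{m-2}$ for $D_{mq-1}$.

In each case $\mathfrak h$ has real rank $s(\Delta)$, so Proposition 4.3 applies. Use Lemma 4.1 in each block, with $f$ acting on the negative part of the first block and on the positive part of the others. The component of $\phi$ acting on the total negative part is $f\oplus1$, which is homotopically non-trivial.

(c) For $G_2$, $F_4$ and $E_6$, the quaternionic sphere is the orbit of a non-trivial homomorphism $\phi\colon\mathrm{Sp}(1)\to K$. An invariant inner product defines a closed 3-form $\langle X,[Y,Z]\rangle$ on $K$. It pulls back to a volume form on $\mathrm{Sp}(1)$, so $\phi$ is homotopically non-trivial.

For $E_8$, fix $x_0\in\mathbb S^7$ and define $\sigma\colon\mathbb S^7\to\mathrm{Spin}(8)$ by the Clifford product $\sigma(x)=x_0x$. The non-trivial irreducible representations of $\mathrm{Spin}(8)$ of dimension at most $16$ are the half-spin representations $S^\pm$ and the vector representation $V$. Each has dimension $8$.

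The maps $S^\pm\circ\sigma$ satisfy the hypothesis of Lemma 4.1, so each generates $\pi_7(\mathrm O)=\mathbb Z$. Their classes are opposite, because $x_0(x\cos t+\sin t)$, acting on the Clifford module $S^+\oplus S^-$, gives a null-homotopy of their sum. The map $V\circ\sigma$ extends to a map $\mathbb S^8\to\mathrm{SO}(9)$, so its stable class is $0$.

Let $\mathrm{Spin}(8)$ act on the negative part of $\mathbb R^{8,8}$ by $S^+$. The inclusion $\mathfrak{so}(8,8)\subset\mathfrak g$ gives a non-trivial homomorphism $\psi\colon\mathrm{Spin}(8)\to K$. Since $K$ has Lie algebra $\mathfrak{so}(16)$, this defines a 16-dimensional representation. Let $a,b,c$ be the multiplicities of $S^+,S^-,V$ in it, so that $1\le a+b+c\le2$.

By triality, there is an automorphism $\tau$ of $\mathrm{Spin}(8)$ that preserves the class of $S^+$ and exchanges those of $S^-$ and $V$. Both $\phi=\psi\sigma$ and $\phi=\psi\tau\sigma$ give transverse 7-spheres, by Lemma 4.1 and Proposition 4.3. Up to sign, their classes in $\pi_7(K)\cong\pi_7(\mathrm{SO}(16))=\mathbb Z$ are $a-b$ and $a-c$. These cannot both vanish. ∎
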